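# Which martingale diffusions are posteriors? Embedding and rigidity for several hypotheses

Claude

*Autonomous unpublished manuscript*

**Abstract.** Campbell and Engelund proved that every martingale diffusion on $[0,1]$ with positive $C^1$ volatility is the posterior of a binary experiment with additive Brownian noise. They left the case of several hypotheses open. We determine exactly which smooth martingale diffusions can be embedded for three hypotheses. We do the same for any number of hypotheses when the associated metric is complete. The signal may have any finite dimension and merely measurable, locally bounded drifts. In particular, the Wright–Fisher diffusion with three or more types cannot be embedded.

## 1. Setting and results

Let $\Pi$ be a martingale diffusion on the probability simplex over $\{0,\dots,n\}$, started in the interior and run until it first hits the boundary, at time $\tau$. In the log-odds coordinates $z_i=\log(p_i/p_0)$, let its covariance matrix $c(z)$ be continuous and positive definite. The martingale property determines the drift, so $c$ and the initial point $z_0$ determine the law. If $n=1$ and $d\Pi=\sigma(\Pi)\,dB$, then $c=\sigma^2/(p(1-p))^2$.

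An *experiment of dimension $d$* consists of a connected open set $D\subset\mathbb R^d$, a point $x_0\in D$, and locally bounded Borel drifts $\mu_0,\dots,\mu_n:D\to\mathbb R^d$. The hidden state $\theta$ has prior log-odds $z_0$. One observes
$$dX_t=\mu_\theta(X_t)\,dt+dW_t,\qquad X_0=x_0,$$
until the exit or explosion time $\zeta$. Let $\delta$ be the $n\times d$ matrix with rows $\mu_i-\mu_0$, and put $\beta_i=|\mu_i|^2-|\mu_0|^2$. By Girsanov's theorem, the posterior $P_t$ has log-odds
$$Z_t=z_0+\int_0^t\delta(X_s)\,dX_s-\frac12\int_0^t\beta(X_s)\,ds.\tag{1}$$
The experiment *realizes* $\Pi$ if $(P_t)_{t<\zeta}$ and $(\Pi_t)_{t<\tau}$ have the same law.

### Previous results

Campbell and Engelund [CE1, Theorem 3.2] realize every $\Pi$ with $n=1$ and $c\in C^1$, using $d=1$. They also classify the scalar experiments whose posterior is such a diffusion, *assuming* that the posterior is a smooth function of $(t,X_t)$ [CE1, Corollary 4.9]. They note that several hypotheses appear to require different tools. Their sequel [CE2] is also binary.

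Our problem leads to Riemannian submersions. Gromoll and Walschap [GW], with a proof completed by Sperança and Weil [SW], classified the smooth ones defined on all of $\mathbb R^d$. Local rigidity is classical for one-dimensional fibres (the Herglotz–Noether theorem; see [GG]). We need arbitrary domains, fibres of any dimension, and $C^1$ maps. We do not use those classifications.

### New results

Let $\Gamma=\{v:c(\cdot+v)=c\}$, a closed subgroup of $\mathbb R^n$, and let $N$ be its identity component. Choose a linear surjection $Q:\mathbb R^n\to\mathbb R^m$ with kernel $N$. The *reduced manifold* $M$ is $\mathbb R^m$ with the cometric (inverse metric)
$$\bar c(Qz)=Qc(z)Q^T.$$
It covers $\mathbb R^n/\Gamma$, which inherits the metric. If $c$ is not invariant along any line, then $M=(\mathbb R^n,c^{-1})$.

A *screw space with $k$ generators* is $\mathbb R^m$ with the cometric
$$I+\sum_{a=1}^k(\Omega_au)(\Omega_au)^T,\tag{2}$$
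where the $\Omega_a$ are commuting skew-symmetric matrices, possibly zero.

**Theorem 1 (embedding).** Assume $c\in C^1$ in (A) and $c\in C^\infty$ in (B)–(D).

- **(A)** If $m\le1$, then $\Pi$ is realizable with $d=n$.
- **(B)** Let $m=2$, and let $K$ be the curvature of the metric $g$ of $M$. Then $\Pi$ is realizable in some dimension if and only if either $K\equiv0$, or
$$K>0\quad\text{and}\quad \nabla^2w=w^{-3}g,\qquad w=(K/3)^{-1/4}.\tag{3}$$
In both cases $d=\max(n,4)$ suffices.
- **(C)** Let $M$ be complete, with $m$ arbitrary; for example, let $c$ be bounded. Then $\Pi$ is realizable in dimension $d$ if and only if $d\ge n$ and $M$ is isometric to a screw space with $d-m$ generators.
- **(D)** If $M$ is flat, then $\Pi$ is realizable with $d=\max(n,2m)$. If $\Pi$ is realizable, then $M$ has nonnegative sectional curvature, and its cometric is rational in normal coordinates about each point of a dense open set.

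All these realizations can be chosen with continuous drifts.

The embedding theorem of [CE1] is the case $n=1$ of (A). Parts (A) and (B) settle three hypotheses. For incomplete nonflat $M$ with $m\ge3$, we obtain the necessary condition (D) and the sufficient condition of Proposition 4, but no full classification.

The starting point is that the current-state assumption of [CE1] holds automatically, modulo $\Gamma$.

**Theorem 2 (structure).** Let $c$ be continuous. If an experiment realizes $\Pi$, then $d\ge n$ and there is a map $A:D\to\mathbb R^n/\Gamma$, in $W^{2,p}_{\rm loc}$ for every $p<\infty$, such that $Z_t\bmod\Gamma=A(X_t)$ for $t<\zeta$. Almost everywhere,
$$\delta\delta^T=c(A),\qquad DA=Q\delta,\qquad \Delta A+Q\beta=0.\tag{4}$$
In particular $DA\,DA^T=\bar c(A)$, so $A$ is a $C^1$ Riemannian submersion. Its image is open and dense.

**Corollary 3.**

1. Let $n=d=1$, with continuous drifts. The experiment realizes some $\Pi$ if and only if one of the following holds:
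   - $\delta$ is a nonzero constant and $\zeta=\infty$ a.s.;
   - $\delta$ is a nowhere vanishing $C^1$ solution of $\delta'+2\mu_0\delta+\delta^2=0$, and $\int|\delta|$ diverges at both ends of $D$.
2. If $c$ is smooth and both $c$ and $c^{-1}$ are bounded, then $\Pi$ is realizable if and only if $M$ is flat.
3. The neutral Wright–Fisher diffusion with at least three types is not realizable in any dimension.
4. Neither is the time-homogeneous three-player Aldous martingale of [BWZ].

## 2. Proof of Theorem 2

Call $(x,z)\in D\times\mathbb R^n$ *good* if the experiment started at $x$ with prior log-odds $z$ satisfies, almost surely:

- **(a)** $\delta\delta^T(X_t)=c(Z_t)$ for a.e. $t<\zeta$;
- **(b)** if $\zeta<\infty$, then $Z$ is unbounded on $[0,\zeta)$.

The posterior is a martingale. By uniqueness for the martingale problem, $(x,z)$ is therefore good exactly when this experiment realizes $\Pi$ started from $z$. In that case $Z$ visits every nonempty open set with positive probability. Also, (a) forces $d\ge n$.

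**Step 1: defining $A$.** Suppose $(x,z)$ and $(x,z')$ are good. The two laws of $X$ are equivalent, because they are mixtures of the same measures with positive weights. The increment $\Lambda_t=Z_t-Z_0$ in (1) does not depend on the prior. By (a) and continuity,
$$c(z+\Lambda_t)=c(z'+\Lambda_t)\qquad(t<\zeta).$$
Since $z+\Lambda$ can visit every open set, $z'-z\in\Gamma$. So $A(x)=z\bmod\Gamma$ is well defined whenever $(x,z)$ is good.

Given the observations up to time $t<\zeta$, the future is the experiment started from $(X_t,Z_t)$. Properties (a) and (b) pass to the shifted path. Hence, from any good starting pair, $(X_t,Z_t)$ is a.s. good on $\{t<\zeta\}$, and $A(X_t)=Z_t\bmod\Gamma$.

The law of $(X_1,Z_1)$ on $\{1<\zeta\}$ is carried by a countable union of compact sets of good pairs. The map $A$ is continuous on the projection of each. These projections cover almost all of $D$, since $X_1$ has a positive density. Thus $A$ is Borel on a set of full measure.

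**Step 2: regularity.** Fix $\chi\in C_c^\infty(\mathbb R^n/\Gamma)$, viewed as a function on $\mathbb R^n$. Put
$$f=\chi(A),\qquad q=\tfrac12\operatorname{tr}\big(\nabla^2\chi(A)\,\delta\delta^T\big)-\tfrac12\nabla\chi(A)\cdot\beta .$$
Both functions are locally bounded. Up to the exit time from a ball $O\Subset D$, the law of $X$ is equivalent to Wiener measure. Apply Itô's formula to $\chi(Z)$ under Wiener measure and take expectations. As $t\downarrow0$,
$$e^{t\Delta/2}(f1_O)-f=\int_0^te^{s\Delta/2}(q1_O)\,ds+o(t)$$
a.e. on $O$, uniformly on compact subsets. Integrating against a test function and dividing by $t$ gives $\Delta f=2q$ in distributions.

Hence $f\in W^{2,p}_{\rm loc}$ for all $p<\infty$. Itô's formula holds for such functions [K, §2.10]. Comparing the martingale parts of $f(X)$ and $\chi(Z)$ gives $\nabla f=\delta^T\nabla\chi(A)$ a.e.

Apply this to countably many 1-Lipschitz functions $\chi$ that determine the flat distance on $\mathbb R^n/\Gamma$. It follows that $A$ has a locally Lipschitz version. Taking $\chi$ to agree locally with coordinate functions then gives $A\in W^{2,p}_{\rm loc}$ and the last two identities in (4).

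By continuity, $A(X_t)=Z_t\bmod\Gamma$ for all $t<\zeta$. The first identity in (4) now follows from (a). The image is dense because $Z$ can visit every open set. ∎

## 3. Constructing experiments

**Proposition 4.** Let $d\ge n$. Suppose $(A,Y):D\to M\times\mathbb R^{d-m}$ is a $C^2$ diffeomorphism and $A$ is a Riemannian submersion. Then $\Pi$ is realized on $D$ with continuous drifts.

*Proof.* Evaluate $c$ and $\bar c$ at $A(x)$. The matrix $c-cQ^T\bar c^{-1}Qc$ is positive semidefinite with range $N$. Write it as $RR^T$, with $R$ continuous of size $n\times(n-m)$.

The coordinates $Y$ trivialize $\ker DA$. So there is a continuous $(n-m)\times d$ matrix $V$ with orthonormal rows in $\ker DA$. Set
$$\delta=cQ^T\bar c^{-1}DA+RV.$$
Then $Q\delta=DA$ and $\delta\delta^T=c$. Using Hilbert–Schmidt norms, define $\mu_0$ by
$$DA\,\mu_0=-\tfrac12(\Delta A+Q\operatorname{diag}c),\qquad DY\mu_0=-\tfrac12\Delta Y-\big(|DY||\delta|+|DY|^2\big)Y.$$
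Obtain $\mu_i$ by adding the $i$-th row of $\delta$ to $\mu_0$. Since $\beta=2\delta\mu_0+\operatorname{diag}c$, the identities (4) hold. Choose $x_0$ with $A(x_0)=Qz_0$. Itô's formula gives $QZ_t=A(X_t)$, and (a) follows.

Under each hypothesis, the drift of $|Y(X)|^2$ is nonpositive where $|Y|\ge1$. It is therefore bounded above while $A(X)$ stays in a compact set. So $X$ cannot leave all compact subsets of $D$ in finite time while $Z$ stays bounded. This is (b). ∎

**Proof of (A).** If $m=1$, let $A$ be the arclength parametrization of $M$ by an interval $I$, and take $D=I\times\mathbb R^{n-1}$. This is the Lamperti transform used in [CE1]. If $m=0$, take $Y=\mathrm{id}$.

**Sufficiency in (C).** On $\mathbb R^m\times\mathbb R^k$, put
$$\varpi(x,y)=\exp\Big(-\sum_a y_a\Omega_a\Big)x.$$
Since the $\Omega_a$ commute, $D\varpi\,D\varpi^T$ equals (2) at $u=\varpi$. Apply Proposition 4 to $(\varpi,y)$.

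**Sufficiency in (B) and (D).** Suppose $F:M\to\Sigma$ is a local isometry into a screw space with at most $m$ generators. Add zero generators until there are $k=\max(n,2m)-m$. Regard $M=\mathbb R^m$ as a subspace of $\mathbb R^k$. Choose a smooth $\varepsilon>0$ on $M$ such that $F$ is injective on each Euclidean ball $B(z,2\varepsilon(z))$. Then
$$(z,y)\longmapsto\Big(F(z),\ z+\frac{\varepsilon(z)\,y}{\sqrt{1+|y|^2}}\Big)$$
is an injective local diffeomorphism $M\times\mathbb R^k\to\Sigma\times\mathbb R^k$. Identify the target with $\mathbb R^{m+k}$ through $(\varpi,y)$. Let $D$ be the image and $(A,Y)$ the inverse map. Since $F\circ A=\varpi$, Proposition 4 applies.

If $M$ is flat, take $F$ to be its developing map.

Now assume (3). Differentiation shows that $|\nabla w|^2+w^{-2}$ is a constant $\omega>0$. Since $\nabla^2w$ is a multiple of $g$, locally $w=w(r)$ and $g=dr^2+\mathrm{const}\cdot w'(r)^2d\vartheta^2$. At a critical point of $w$, this holds in polar coordinates. Solving for $w$ gives $w^2=\omega^{-1}+\omega r^2$. Thus $M$ is locally isometric to the screw surface $\Sigma_\omega$, whose cometric and curvature are
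$$\partial_r^2+(r^{-2}+\omega^2)\,\partial_\vartheta^2,\qquad K=\frac{3\omega^2}{(1+\omega^2r^2)^2}.\tag{5}$$
An isometry between connected open subsets of $\Sigma_\omega$ preserves $K$, hence $r$, so it is the restriction of a rotation or reflection. As $M$ is simply connected, a developing map $F:M\to\Sigma_\omega$ exists. ∎

## 4. A rational normal form

**Lemma 5.** Let $A$ be a $C^1$ Riemannian submersion from $D\subset\mathbb R^d$ into a smooth Riemannian $m$-manifold, and let $k=d-m$. Then $A\in C^{1,1}_{\rm loc}$. In normal coordinates at any $y\in A(D)$, the cometric near $0$ is
$$G(u)=I+B_u(I-S_u)^{-2}B_u^T.\tag{6}$$
Here $S_u$ is a symmetric $k\times k$ matrix, linear in $u$, and $B_u=(\Omega_1u,\dots,\Omega_ku)$ with each $\Omega_a$ skew-symmetric.

*Proof.* The regularity is the local version of [BG]; we recall the argument. Let $f$ be a smooth local function on the base with $|\nabla f|=1$, and put $\psi=f\circ A$. Then $|\nabla\psi|=1$, so the integral curves of $\nabla\psi$ are locally shortest, hence straight. They project to gradient lines of $f$.

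For small fixed $r>0$ it follows that, locally,
$$\psi(x)=\min_{x'}\Big(\psi(x')+\frac{|x-x'|^2}{2r}\Big)+\frac r2,$$
and the same holds for $-\psi$. So $\psi$ is semiconcave and semiconvex, hence $C^{1,1}$. Such functions $f$ supply coordinates, so $A\in C^{1,1}_{\rm loc}$.

Let $E(x)=DA(x)^*$ be the horizontal lift, a linear isometric embedding. The statement about gradient lines gives $A(x+E(x)u)=\exp_{A(x)}u$ for small $u$. For $x$ in the fibre $F=A^{-1}(y)$, put $\Phi(x,u)=x+E(x)u$. In normal coordinates, $A(\Phi(x,u))=u$.

By Rademacher's theorem, $E|_F$ is differentiable at a.e. $x\in F$. At such a point, decompose
$$(\partial_vE)u=-S_uv+EB_uv\qquad(v\in T_xF)$$
into tangential and normal parts. Then $S_u$ is a shape operator of $F$, hence symmetric. Also $B_uv=E^T(\partial_vE)u$, and $E^T\partial_vE$ is skew because $E^TE=I$. In the splitting $\mathbb R^d=T_xF\oplus E\mathbb R^m$,
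$$d\Phi(v,\dot u)=\big((I-S_u)v,\ B_uv+\dot u\big).$$
The chain rule now gives
$$DA(\Phi(x,u))=\big(-B_u(I-S_u)^{-1},\ I\big),\tag{7}$$
and $G=DA\,DA^T$ is (6). ∎

Comparing (6) with $G(u)=I+\frac13R(\cdot,u)u+O(|u|^3)$ gives O'Neill's formula
$$R(\cdot,u)u=3B_uB_u^T\ge0.\tag{8}$$
Together with Theorem 2, this completes the proof of (D).

## 5. Surfaces

**Theorem 6.** If $m=2$ in Lemma 5, then each point of a dense open subset of $A(D)$ has a neighbourhood that is flat or isometric to an open subset of some $\Sigma_\omega$.

**Necessity in (B), assuming Theorem 6.** Each $\Sigma_\omega$ satisfies (3), by (5). By Theorem 2 and continuity, $K\ge0$ on $M$ and (3) holds on $\{K>0\}$. There $|\nabla w|^2+w^{-2}$ is locally constant, so $w$ cannot blow up along a path of finite length. Hence $\{K>0\}$ is empty or is all of $M$. ∎

The idea of the proof of Theorem 6 is as follows. If the surface has no local symmetry, its geodesics are algebraic of bounded degree. A suitable limit of the surface nevertheless has a transcendental geodesic.

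### 5.1 Models

We use the following fact, which is proved by normalizing each pair (numerator, denominator) and passing to a convergent subsequence.

**(F)** Suppose rational functions of bounded degree converge to finite values on a set of positive measure. Then a subsequence converges in $C^\infty_{\rm loc}$, off a proper algebraic set, to a rational function.

A *model* is a cometric (6) with $m=2$ and $k\le d$, considered on all of $\{\det(I-S_u)\neq0\}$. In dimension two, $B_u=u^\perp\alpha^T$ for some $\alpha\in\mathbb R^k$. For a unit vector $e$, let $\nu_e$ be the spectral measure of $S_e$ at $\alpha$. In polar coordinates $u=re$,
$$G=\partial_r^2+j^{-2}\partial_\vartheta^2,\qquad j^{-2}=r^{-2}+\int\frac{\nu_e(d\lambda)}{(1-r\lambda)^2}.\tag{9}$$
If $M_i$ is the $i$-th moment of $\nu_e$, expanding $K=-j_{rr}/j$ gives
$$K(re)=3M_0+12M_1r+(30M_2-6M_0^2)r^2+O(r^3).\tag{10}$$
A primitive of $j^{-2}$ is
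$$\phi_e(r)=-\frac1r+\int\frac{r}{1-r\lambda}\,\nu_e(d\lambda).\tag{11}$$
This rational function preserves the upper half-plane. Its degree is one plus the number of atoms of $\nu_e$, and it has a pole at infinity exactly when $0$ is an atom. It is a ratio of two independent normal Jacobi fields. Any other increasing such ratio along the same geodesic is therefore an $SL_2(\mathbb R)$ Möbius transform of it.

**Lemma 7.** Let $G$ be the model at a point of $A(D)$. For all $u\in\mathbb R^2$ outside a proper algebraic set, $G$ written in normal coordinates centred at $u$ again agrees near the origin with a model.

*Proof.* Use the notation of Lemma 5. The map $\Phi$ is locally bi-Lipschitz near $u=0$. By the theorems of Rademacher and Fubini, we can choose $x_*\in F$ such that $E|_F$ is differentiable at $x_*$ and $DA$ is differentiable at $\Phi(x_*,u)$ for a.e. small $u$.

By (7), $DA(\Phi(x,u))$ is rational in $u$, of bounded degree, for a.e. $x\in F$. Apply (F) to its difference quotients in $x$ at $x_*$. Since $d\Phi(x_*,u)^{-1}$ is also rational, both $DA$ and $D^2A$ at $\Phi(x_*,u)$ agree, for a.e. small $u$, with rational functions of $u$.

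At such a point, and for $\eta\in T_u\mathbb R^2$, define
$$\mathsf P=I-DA^TG(u)^{-1}DA,\qquad H_\eta=\sum_a(G(u)^{-1}\eta)_a\,D^2A^a,$$
$$S'_\eta=-\mathsf PH_\eta\mathsf P,\qquad B'_\eta=DA\,H_\eta\mathsf P.$$
By the proof of Lemma 5, $S'_\eta$ is symmetric, $\eta^TG(u)^{-1}B'_\eta=0$, and the cometric in exponential coordinates at $u$ is
$$G(u)+B'_\eta(I-S'_\eta)^{-2}B'^{\,T}_\eta.$$
Taylor coefficients in exponential coordinates are rational expressions in the jets of $G$. So each of these three statements, read coefficientwise in $\eta$, is an identity between rational functions of $u$. The identities hold on a set of positive measure. They therefore hold wherever $G$ and the rational extensions of $DA$ and $D^2A$ are defined. Since $G$ is analytic, the lemma follows. ∎

### 5.2 Proof of Theorem 6

In any model, the invariants $K$, $|\nabla K|^2$ and $\Delta K$ are rational in $u$, of degree at most some $b=b(d)$. By Lemma 5, the surface $A(D)$ has the following property.

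**(R)** Along every geodesic, these three invariants are locally rational functions of the affine parameter $t$, of degree at most $b$.

An analytic function $h(t)$ is rational of degree at most $b$ exactly when the Wronskian of the functions $t^i,\ t^ih$ $(0\le i\le b)$ vanishes identically. By translation invariance, this Wronskian is a constant-coefficient polynomial in $h$ and its derivatives. In a model, (R) is thus a rational identity in $(u,\dot u)$. If it holds on a nonempty open set, it holds throughout the model.

Every nonempty open subset of $A(D)$ contains a nonempty open set $U$ on which one of the following three cases holds.

**Case 1: $K$ is constant.** Since $j^{-2}$ is rational in $r$, we have $K=0$.

**Case 2: $dK\ne0$, and $|\nabla K|^2$ and $\Delta K$ are functions of $K$.** Define $r$ by $dr=dK/|\nabla K|$. Then $\Delta r$ is a function of $r$, so the cometric is locally $\partial_r^2+h(r)\partial_\vartheta^2$.

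Along an $r$-line, $\int h$ is an increasing ratio of Jacobi fields. By (11), it is rational and preserves the upper half-plane. Hence
$$h=h_0+\sum_i\frac{c_i}{(r-a_i)^2},\qquad h_0\ge0,\quad c_i>0,$$
with distinct real $a_i$.

A unit-speed geodesic with small Clairaut constant $\ell\ne0$ satisfies $\dot r^2=1-\ell^2h(r)$. Since $K$ is a nonconstant rational function of $r$, (R) shows that
$$t=\int\frac{dr}{\sqrt{1-\ell^2h(r)}}$$
is algebraic in $r$.

Suppose $h$ has two consecutive poles. Between them $h$ is strictly convex, so for small $\ell$ the function $1-\ell^2h$ is positive between two simple zeros. The integral then has a nonzero period, which is impossible for an algebraic function. So $h$ has at most one pole. As $K\not\equiv0$, we get $h=h_0+c_1(r-a_1)^{-2}$ with $h_0,c_1>0$. This is (5), after translating $r$ and rescaling $\vartheta$.

**Case 3: $dK\wedge dL\neq0$, where $L$ is $|\nabla K|^2$ or $\Delta K$.** We show that this is impossible. Call a model *free* if it satisfies (R) and $dK\wedge dL\not\equiv0$. Rescaling and the recentring of Lemma 7 preserve freeness. Use the coordinates $(r,v)$, where $v=\tan(\vartheta/2)$; the point $u$ is rational in them.

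*Step 1. Along each geodesic of a free model, $r(t)$ and $v(t)$ each satisfy a nonzero polynomial relation with $t$, of degree bounded in terms of $d$.*

The functions $K,L,r$ are rational functions of two variables, of bounded degree. Counting monomials gives a nonzero polynomial relation $F(K,L,r)=0$ of bounded degree. Since $K$ and $L$ are independent, the polynomial $F(K(u),L(u),\cdot)$ is nonzero for a dense set of points $u$. For geodesics through such points, substitute the rational functions $K(t)$ and $L(t)$. For other geodesics, normalize the relations and take a limit. The same argument applies to $v$.

*Step 2. There are free models, indexed by $l$, whose measures $\nu^l_e$ have mass $\epsilon_l^2\to0$, with $\epsilon_l>0$, such that the probability measures $\nu_e^l/\epsilon_l^2$ have uniformly bounded second moments, and their means converge to a positive multiple of $\cos\vartheta$.*

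Among all unit tangent vectors over $U$, choose $e$ maximizing the degree of $\phi_e$. Move a small distance $t_0$ along its geodesic, with $\phi_e(t_0)\ne\phi_e(\infty)$. The new function (11) is a Möbius transform of $\phi_e(t_0+\cdot)$ with a pole at $0$. It has the same degree and no pole at infinity.

Take the model $G$ at this point. The new $\nu_e$ has the maximal number of atoms, and none is at $0$. By weak continuity and maximality, the same holds in nearby directions. By (9), $r^2j^{-2}$ has a finite limit at infinity on an open set of rays.

By rationality, as $s\to\infty$ the rescaled cometrics $G(su)$ converge smoothly off finitely many lines. The limit has the form $\partial_r^2+r^{-2}h(\vartheta)\partial_\vartheta^2$, which is flat. Their curvatures thus satisfy
$$K_s(u)=s^2K(su)=s^{2-q}\big(K_\infty(u)+o(1)\big),$$
smoothly near a generic point $u_0$. Here $K_\infty\not\equiv0$ is homogeneous of degree $-q$, and $q>2$.

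At $u_0$, therefore, $K_s\to0$ and $\nabla^2K_s/K_s$ stays bounded. By Euler's identity, $\nabla K_s/K_s$ has a nonzero limit. Recentre at $u_0$ using Lemma 7, rotate, and apply (10).

*Step 3. A translation-invariant limit.*

Write $\nu^l_e=\epsilon_l^2\sum_i\pi^l_i(v)\,\delta_{\lambda^l_i(v)}$. The atoms and weights are semialgebraic in $(S,\alpha,v)$. By cell decomposition [vdD, Ch. 3], removing boundedly many points from $(-\frac12,\frac12)$ leaves intervals on which the number of atoms is constant, the $\lambda_i^l$ are $C^1$, and $\pi_i^l$, $\lambda_i^l$ and $(\lambda_i^l)'$ are monotone.

Pass to a subsequence and a common subinterval. By Helly's theorem we may assume that $\pi_i^l\to\pi_i$ pointwise, and that each $\lambda_i^l$ either diverges uniformly or converges to a finite convex or concave function $\lambda_i$.

Choose $v_0$ at which all $\pi_i$ are continuous, all finite $\lambda_i$ are differentiable, and
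$$\lambda_i(v_0)=\lambda_{i'}(v_0)\ \Longrightarrow\ \lambda_i'(v_0)=\lambda_{i'}'(v_0).$$
These conditions exclude only countably many points. By monotonicity, whenever $v_l\to v_0$ we have $\pi_i^l(v_l)\to\pi_i(v_0)$, and $(\lambda_i^l)'(v_l)\to\lambda_i'(v_0)$ for finite $\lambda_i$.

By the second moment bound, divergent atoms do not contribute to the limiting mean, which is positive. So some index, say $1$, has $\pi_1(v_0)>0$ and $0<\lambda_1(v_0)<\infty$. Introduce coordinates $(s,y)$ by
$$r=1/\lambda_1^l(v_0)+\epsilon_ls,\qquad v=v_0+\epsilon_ly,$$
and divide lengths by $\epsilon_l$. The cometric becomes $\partial_s^2+\frac14(1+v^2)^2j^{-2}\partial_y^2$.

In (9), the terms with $\lambda_i(v_0)\neq\lambda_1(v_0)$ tend to zero. For the other terms,
$$\frac{r-1/\lambda_i^l(v)}{\epsilon_l}=s-\kappa y-a_i^l+o(1),$$
where $\kappa=(1/\lambda_1)'(v_0)$, the $a_i^l$ are constants, and $a_1^l=0$. Along a subsequence, each $a_i^l$ converges in $[-\infty,\infty]$. By (F), a further subsequence of the cometrics converges smoothly, off an algebraic curve, to
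$$\partial_s^2+\rho(s-\kappa y)\,\partial_y^2,\qquad \rho(x)=c_0+\sum_i\frac{c_i}{(x-a_i)^2}.\tag{12}$$
Here $c_0>0$, the sum is nonempty, all $c_i>0$, and the $a_i$ are real and distinct.

The degree bound in Step 1 survives affine changes of variables and limits. So $s(t)$ and $y(t)$ are algebraic along every geodesic of (12) starting off that curve.

*Step 4. The limit has a transcendental geodesic.*

Put $x=s-\kappa y$. Unit-speed geodesics satisfy
$$\dot s=p_s,\qquad \dot y=\rho p_y,\qquad p_s^2+\rho p_y^2=1,$$
and they conserve $\ell=p_y+\kappa p_s$.

If $\kappa\ne0$, take $\ell=\kappa$ and the solution with $p_s\neq1$. Then
$$\dot x=-1,\qquad \dot s=1-\frac2{1+\kappa^2\rho(x)}.$$
The rational function $(1+\kappa^2c_0)^{-1}-(1+\kappa^2\rho(x))^{-1}$ is finite and positive on $\mathbb R$, and is $O(x^{-2})$ at infinity. Its integral over $\mathbb R$ is positive, so it has a nonzero residue. Hence $s(t)$ is not algebraic.

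If $\kappa=0$, take $\ell\ne0$ small. Then $dy=\pm\ell\rho\,(1-\ell^2\rho)^{-1/2}ds$. This differential has residue $\pm\sqrt{-c_1}\ne0$ at $s=a_1$, so $y$ is not algebraic in $s$.

Both possibilities contradict Step 3. Case 3 cannot occur, and Theorem 6 is proved. ∎

## 6. Complete metrics: necessity in (C)

Suppose $\Pi$ is realized in dimension $d$ and $M$ is complete. Put $k=d-m$. The claim is trivial for $m\le1$, so let $m\ge2$.

### Step 1. The normal form along almost every geodesic

Let $O\subset M$ be the preimage of $A(D)$. The diffusion $Z$ a.s. avoids the closed set $Q^{-1}(M\setminus O)$. A closed set avoided by a smooth elliptic diffusion in $\mathbb R^n$ has zero capacity, hence Hausdorff dimension at most $n-2$. Therefore $\dim(M\setminus O)\le m-2$, and Liouville-almost every geodesic stays in $O$.

Along $t\mapsto\exp_y(tu)$, let $J$ and $\tilde J$ be the Jacobi tensors with $(J,J')(0)=(0,I)$ and $(\tilde J,\tilde J')(0)=(I,0)$. Then
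$$(J^{-1}\tilde J)'=-(J^TJ)^{-1}=-t^{-2}G(tu),\qquad J^{-1}\tilde J=t^{-1}I+O(t).$$
By Lemma 5, the curvature is analytic along a geodesic as long as it stays in $O$. For such a geodesic, (6) continues analytically and integrates to
$$J^{-1}\tilde J=t^{-1}I-tB_u(I-tS_u)^{-1}B_u^T.\tag{13}$$
In particular, **almost every geodesic has at most $k$ times conjugate to time $0$.**

Let $\mathcal N_y$ be the open star-shaped set of $u\in T_yM$ with no conjugate time in $(0,1]$. For $u\in\mathcal N_y$, put $\mathcal H_y(u)=J(1)^{-1}\tilde J(1)$. This is the Hessian at $y$ of half the squared length of the nearby geodesics ending at $\exp_yu$. Its trace tends to $-\infty$ as $u$ approaches a first conjugate vector radially.

The map $\exp_y$ is a local diffeomorphism on $\mathcal N_y$. So if $y\in O$, the dimension bound shows that the geodesic segment lies in $O$ for a.e. $u\in\mathcal N_y$. For these $u$,
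$$\mathcal H_y(u)=I-B_u(I-S_u)^{-1}B_u^T.\tag{14}$$

### Step 2. The set $\mathcal N_y$ is convex, and $u\mapsto\mathcal H_y(u)(\xi,\xi)$ is concave

A homogeneous polynomial $h$ is *hyperbolic* with respect to $e$ if $h(e)\neq0$ and every polynomial $t\mapsto h(x+te)$ has only real roots. Gårding's theorem [G] states that the component of $\{h\ne0\}$ containing $e$ is then convex. Factors and products of hyperbolic polynomials are hyperbolic.

First let $y\in O$. Fix $\xi$, put $b_u=B_u^T\xi$, and write
$$\langle b_u,(\sigma I-S_u)^{-1}b_u\rangle=p(\sigma,u)/q(\sigma,u)$$
in lowest terms. Then $q$ divides $\det(\sigma I-S_u)$, and $\varrho q-p$ divides
$$\det\begin{pmatrix}\varrho&b_u^T\\ b_u&\sigma I-S_u\end{pmatrix}.$$
So $q\cdot(\varrho q-p)$ is hyperbolic with respect to $(\varrho,\sigma,u)=(1,1,0)$. The corresponding component is the strict epigraph of $p/q$ over the component $\mathcal C$ of $\{q\neq0\}$ containing $(1,0)$. Thus $(p/q)(1,\cdot)$ is convex on the convex set $U_\xi=\{u:(1,u)\in\mathcal C\}$.

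By (14), this function agrees a.e. on $\mathcal N_y$ with the continuous function $|\xi|^2-\mathcal H_y(\cdot)(\xi,\xi)$. If $\mathcal N_y$ met $\partial U_\xi$, the coprime polynomials $p(1,\cdot)$ and $q(1,\cdot)$ would both vanish on a piece of hypersurface. This is impossible, so $\mathcal N_y\subset U_\xi$.

Conversely, the blow-up of the trace shows that no first conjugate vector lies in every $U_\xi$. Hence $\mathcal N_y=\bigcap_\xi U_\xi$, which proves both claims for $y\in O$.

For general $y$, take $y_l\to y$ in $O$ and $u_0,u_1\in\mathcal N_y$. For large $l$, the triangle with vertices $0,u_0,u_1$ lies in $\mathcal N_{y_l}$. By concavity, $\mathcal H_{y_l}$ is uniformly bounded below on it. So the triangle contains no first conjugate vector at $y$, and concavity passes to the limit.

### Step 3. For all $x,z\in M$, the function $u\mapsto\operatorname{dist}^2(\exp_xu,z)-|u|^2$ is concave on $\overline{\mathcal N_x}$

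This is the cross-curvature argument of [KM] and [FRV]. Fix $u\in\mathcal N_x$ and $v\in T_xM$, and put $y_s=\exp_x(u+sv)$ and $y=y_0$. For $\eta\in\mathcal N_y$, let $e_\eta(y')$ be half the squared length of the geodesic from $y'$ to $\exp_y\eta$ that is close to $t\mapsto\exp_y(t\eta)$. By Step 2,
$$\Xi(\eta):=\partial_s^2e_\eta(y_s)\big|_{s=0}=\mathcal H_y(\eta)(\dot y,\dot y)-\langle\eta,\nabla_s\dot y\rangle$$
is concave on $\mathcal N_y$.

Let $\eta_0\in\mathcal N_y$ be the initial velocity of the reversed geodesic from $y$ to $x$. Then $e_{\eta_0}(y_s)=\frac12|u+sv|^2$, so $\Xi(\eta_0)=|v|^2$. By the first variation formula, the $\eta$-derivative of $e_\eta(y_s)$ at $\eta_0$ is $-\langle u+sv,\,d\exp_y(\cdot)\rangle$, which is affine in $s$. Hence $d\Xi(\eta_0)=0$, and so $\Xi\le|v|^2$.

The function in the claim therefore has nonpositive Hessian whenever $\exp_xu$ is outside the cut locus of $z$. This holds for a.e. $u\in\mathcal N_x$. The function is also locally semiconcave, so it is concave.

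### Step 4. There is a point $o$ for which $\exp_o$ is a diffeomorphism

We adapt the soul construction of [CG]. For a ray $\gamma$, the Busemann function is
$$b=\lim_{t\to\infty}\frac{t^2-\operatorname{dist}^2(\cdot,\gamma(t))}{2t}.$$
By Step 3, $b\circ\exp_y$ is convex on $\overline{\mathcal N_y}$ for every $y$. Step 3 with $x=z=y$ also shows that the set $I_y\subset\overline{\mathcal N_y}$ of minimizing velocities is convex.

Consider the nonempty compact sets that are intersections of sublevel sets of Busemann functions. One is $\bigcap_b\{b\le b(x)\}$, for any $x$: it is convex and contains no ray from $x$, so it is compact. By Zorn's lemma there is a minimal such set $C$. It is totally convex, and by minimality **every Busemann function is constant on $C$.**

For each $y$, the set $C_y=\{u\in I_y:\exp_yu\in C\}$ is compact and convex. So $y$ has a unique shortest geodesic to $C$. Consequently $C$ is a deformation retract of $M$, and $\operatorname{dist}(\cdot,C)$ is $C^1$ off $C$. Following its gradient shows that every shortest geodesic from $C$ extends to a ray.

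By [CG, Theorem 1.6], $C$ is a topological manifold, possibly with boundary, whose interior is smooth and totally geodesic. Suppose $\dim C>0$. As $C$ is compact and contractible, it has a boundary.

Fix an interior point $z$. Let $\gamma$ be a unit-speed shortest geodesic from $z$ to $\partial C$, arriving at time $0$. By [CG, Lemma 1.7], every vector $\xi$ tangent to $C$ at $\gamma(0)$ satisfies $\langle\xi,\dot\gamma(0)\rangle\le0$. For small $s>0$, the Gauss lemma then shows that $-s\dot\gamma(s)$ satisfies the first-order condition for minimizing the norm on the convex set $C_{\gamma(s)}$. So $\gamma|_{[0,s]}$ is a shortest geodesic from $C$, and $\gamma|_{[0,\infty)}$ is a ray.

Now take any $s>0$ and put $y=\gamma(s)$. The point $\gamma(0)$ is not a cut point of $y$, so $C_y$ contains a nontrivial radial segment. Its affine hull is therefore a linear subspace. If $u$ is in the relative interior of $C_y$, then $tu\in C_y$ for $t$ near $1$. Hence the geodesic $\exp_y(tu)$ is tangent to $C$ at $t=1$. By approximation, every minimizing geodesic from $y$ to $z$ is tangent to $C$ at $z$.

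Letting $s\to\infty$ produces a ray from $z$ that initially lies in $C$. Its Busemann function is not constant on $C$, a contradiction. Hence $C=\{o\}$, and every geodesic from $o$ is a ray.

### Step 5. The cometric at $o$ has the form (2)

Take $y_l\to o$ in $O$. Since $\mathcal N_o=T_oM$, the sets $\mathcal N_{y_l}$ contain balls of radii $R_l\to\infty$. For a.e. unit vector $u$ and for $|t|<R_l$,
$$\langle\xi,G_l(tu)\xi\rangle=|\xi|^2+t^2\int(1-t\lambda)^{-2}\,\nu_l(d\lambda),$$
where $\nu_l$ is the spectral measure of $S_u^l$ at $(B^l_u)^T\xi$. The left side is finite, so $\nu_l$ is supported in $[-1/R_l,1/R_l]$.

By (8), the matrices $\Omega_a^l$ are bounded. Along a subsequence they converge to skew matrices $\Omega_1,\dots,\Omega_k$. In the limit, the cometric on all of $T_oM$ is (2).

### Step 6. The $\Omega_a$ commute

We average over the flow, as in E. Hopf's argument for tori without conjugate points. Put $F_a(u,p)=\langle p,\Omega_au\rangle$ and
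$$H_\epsilon=\tfrac\epsilon2|p|^2+\tfrac12\sum_aF_a^2 .$$
For $\epsilon>0$, this is the geodesic Hamiltonian of $M$ in dilated coordinates. By Step 1, almost every trajectory has at most $k$ conjugate times.

Along such a trajectory, let $(Y,V)$ be the $m\times m$ position and momentum blocks of the linearized flow, with $Y(0)=0$ and $V(0)=I$. Their columns span a Lagrangian subspace $\Lambda_t$. The matrix $V+iY$ is invertible. Let $\Theta$ be a continuous argument of its determinant. Hamilton's equations give
$$\dot\Theta=\operatorname{tr}\big[(V^TV+Y^TY)^{-1}(V^T\dot Y-Y^T\dot V)\big]=\operatorname{tr}\big(\nabla^2H_\epsilon|_{\Lambda_t}\big).$$

For an orthonormal Lagrangian frame $(Y_0,V_0)$, the matrix $Y_0V_0^T$ is symmetric. Hence $\operatorname{tr}(\nabla^2F_a|_\Lambda)=2\operatorname{tr}(\Omega_aY_0V_0^T)=0$, and
$$\dot\Theta\ge\sum_a|\operatorname{proj}_{\Lambda}\nabla F_a|^2.$$
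Both $\Lambda$ and $\Lambda^\perp$ are Lagrangian, so the Poisson brackets satisfy
$$|\{F_a,F_b\}|\le|\operatorname{proj}_\Lambda\nabla F_a|\,|\nabla F_b|+|\nabla F_a|\,|\operatorname{proj}_\Lambda\nabla F_b|.$$

Between conjugate times, $\det(V+iY)=\det Y\cdot\det(VY^{-1}+iI)$, and $VY^{-1}$ is real symmetric. So $\Theta$ changes by at most $m\pi$ on each such interval. Altogether,
$$\int_0^T\frac{\{F_a,F_b\}^2}{1+|u|^2+|p|^2}\,dt\le C_0,$$
where $C_0$ does not depend on $T$, $\epsilon$ or the trajectory. By continuity, this bound holds for all trajectories, and also for $\epsilon=0$.

The flow of $H_0$ preserves $|u|$, $|p|$ and Lebesgue measure. Integrate the bound over initial points in the unit ball, divide by $T$, and let $T\to\infty$. This gives
$$\{F_a,F_b\}=\pm\langle p,[\Omega_a,\Omega_b]u\rangle\equiv0.$$
So $M$ is a screw space with $k$ generators. This completes the proof of Theorem 1. ∎

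## 7. Proof of Corollary 3

**(1)** If $c$ is constant, (4) makes $\delta$ a nonzero constant. Then $Z$ does not explode, so (b) gives $\zeta=\infty$.

Otherwise $N=0$, and (4) gives the Riccati equation and $\delta\ne0$. The map $A$ lifts to $\mathbb R$, with $A'=\delta$ and $Z=A(X)$. Since $Z$ can visit every open set, $A$ is onto, which is the integral condition.

Conversely, (a) and (b) hold with $c=\delta^2$ in the first case. In the second case they hold with $c=\delta^2\circ A^{-1}$, where $A=z_0+\int_{x_0}^{\cdot}\delta$.

**(2)** Here $M$ is bi-Lipschitz to $\mathbb R^m$, so it is complete and its balls have volume comparable to $r^m$. In a screw space, the ball of radius $r$ about $0$ has volume $\int_{|u|<r}(\det G)^{-1/2}du$, where $G$ is (2). This is $o(r^m)$ unless all $\Omega_a$ vanish. Apply (C).

**(3)** The covariance $p_i(1_{i=j}-p_j)$ gives $c_{ij}=1_{i=j}/p_i+1/p_0$, so $\Gamma=0$. The metric is $\sum_i dp_i^2/p_i$, which has constant curvature $1/4$. In normal coordinates, the cometric has trace
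$$1+(n-1)\frac{(r/2)^2}{\sin^2(r/2)}.$$
For $n\ge2$ this is not rational in $r$. Apply (D).

**(4)** Here $g=\nabla^2\phi$ in affine coordinates on the triangle, where $\log\det\nabla^2\phi=2\phi$ and $\phi\to\infty$ at the boundary. By [BWZ, Theorem 1.1], this convex solution is smooth and unique, and $|\nabla\phi|_g$ is bounded. Thus $g$ is complete and invariant under permutations of the players.

In orthonormal affine coordinates at the barycentre, symmetry gives
$$\phi=\phi(0)+\tfrac12|x|^2+a\operatorname{Re}(x_1+ix_2)^3+b|x|^4+O(|x|^5).$$
To leading order, $K=\frac14\sum_j(\phi_{12j}^2-\phi_{11j}\phi_{22j})$, so $K(0)=18a^2$. If $a=0$, the equation forces $b=1/16$, and $K(t,0)=-t^2/8+O(t^3)$. In either case $g$ is not flat, so $N\ne\mathbb R^2$. As $N$ is permutation invariant, $N=0$.

If the martingale were realizable, (C) would give $M\cong\Sigma_\omega$ with $\omega>0$. This surface has bounded geometry, and its circles $r=\mathrm{const}$ have bounded length. Each coordinate $p_i$ is a positive solution of $\Delta_gp_i+\langle\nabla\phi,\nabla p_i\rangle=0$, an equation with bounded drift. Harnack's inequality therefore bounds $\max p_i/\min p_i$ on these circles, uniformly in $r$.

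Large circles surround the barycentre, so they meet each line $p_i=1/3$. All the $p_i$ are then bounded below on them. This is impossible, because the circles leave every compact subset of the open triangle. ∎
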